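\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Flow}{\mathbf{Flow}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}

\title[On the expansion of flow polytopes]{On the expansion of transportation polytopes\\ and of flow polytopes for the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $m\times n$ transportation polytope is a flow polytope of the complete bipartite graph. Cryan, Dyer, M\"uller and Stougie (2008) showed that a random walk on its vertices mixes in time $n^{O(m^2)}$, leaving open whether the mixing time remains polynomial when $m$ grows. We show that it does not, and we find its order. When $m$ is large and $n$ is at least a fixed power of $m$, the worst-case edge expansion is $n^{-\Theta(m)}$ and the worst-case mixing time is $n^{\Theta(m)}$. We also show that the number of vertices is NP-hard to approximate, and that no polynomial-time algorithm samples vertices almost uniformly unless $\mathrm{NP}=\mathrm{RP}$. For flow polytopes of the complete graph $K_{n+1}$ with netflows of both signs, the worst-case edge expansion is $n^{-\Theta(n)}$.
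\end{abstract}

\maketitle

\section{Introduction}

An $m\times n$ \emph{transportation polytope} is the set of non-negative real $m\times n$ matrices with prescribed positive row and column sums, called the \emph{margins} \cite{KW}. These are the flow polytopes of the complete bipartite graph, and the best known of them is the Birkhoff polytope. Every polytope of flows in a capacitated network with $m$ nodes and $n$ arcs is a face of one with at most $m$ rows and $n$ columns.

A second basic family consists of the flow polytopes $\Flow_n({\bf a})$ of the complete graph $K_{n+1}$. It contains the Chan--Robbins--Yuen polytope $CRY_n$ and the Tesler polytopes \cite{MMR}. Dugan \cite{Dugan} computed the $f$-vector of $\Flow_n({\bf a})$ for every non-negative netflow ${\bf a}$. He asked what can be said about the face lattice, about other graphs, and about netflows with negative entries. In this paper we study the bottom of the face lattice in both families, that is, the graph formed by the vertices and edges.

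Two measures of how well this graph is connected are its edge expansion $h(P)$ and the mixing time $\tau(P)$ of the random walk on it (see Section~\ref{sub::mixing}). In the classical cases it is very well connected. Kaibel \cite{Kaibel} proved $h(P)\geq1$ for perfect matching polytopes and for simple $0/1$-polytopes, which covers the Birkhoff polytope, $CRY_n$ and the Tesler polytopes. Pak \cite{Pak} showed that the walk on the Birkhoff polytope mixes in a bounded number of steps.

For general margins, the best result known to us is due to Cryan--Dyer--M\"uller--Stougie \cite{CDMS}. Building on the work of Morris--Sinclair \cite{MS} on the knapsack problem, they bounded the mixing time by $n^{O(m^2)}$. This leaves open whether the walk mixes in polynomial time for all transportation polytopes, and whether their vertices can be sampled efficiently by any method. Our main result answers the first question, with bounds that match up to the constant in the exponent.

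\begin{restatable*}{Thm}{MainResult}
\label{thm::main}
There are absolute constants $\varepsilon,C>0$ such that the following hold for all $2\leq m\leq n$.
\begin{enumerate}
\item[(i)] Every $m\times n$ transportation polytope $P$, and every face $P$ of one with $\dim P\geq 1$, satisfies
\[h(P)\geq n^{-Cm}\qquad\text{and}\qquad \tau(P)\leq n^{Cm}.\]
\item[(ii)] If $m\geq C$ and $n\geq m^C$, then some simple $m\times n$ transportation polytope $P$, with integer margins at most $n^C$, satisfies
\[h(P)\leq n^{-\varepsilon m}\qquad\text{and}\qquad \tau(P)\geq n^{\varepsilon m}.\]
\end{enumerate}
\end{restatable*}

Taking $m=\lfloor n^{1/C}\rfloor$ gives mixing time $\exp(n^{\Omega(1)})$. For each fixed $m\geq 2$ we also obtain the lower bound $\Omega(n^{m/2})$ (Proposition~\ref{prop::fixed_m}). The same construction answers the second question.

\begin{restatable*}{Thm}{HardnessResult}
\label{thm::hardness}
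There is an $\varepsilon>0$ for which the following problems are NP-hard, even with the input in unary:
\begin{enumerate}
\item[(i)] for any fixed $k\geq0$, approximating the number of $k$-dimensional faces of a simple $m\times n$ transportation polytope, $m\leq n$, within a factor $\exp(n^{\varepsilon})$;
\item[(ii)] approximating the number of vertices of $\Flow_n({\bf a})$, for ${\bf a}\in\ZZ^n$, within a factor $\exp(\varepsilon n)$.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{RP}$, neither family has a randomized polynomial-time algorithm that outputs a vertex whose distribution is within total variation distance $1/2$ of uniform.
\end{restatable*}

Part (ii) should be compared with the product formula for the number of vertices when ${\bf a}$ is non-negative \cite{Dugan}. Negative entries change the graph just as sharply.

\begin{restatable*}{Thm}{CompleteResult}
\label{thm::complete}
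The minimum $h_n$ of $h(\Flow_n({\bf a}))$, taken over all ${\bf a}\in\ZZ^n$ for which the polytope has positive dimension, satisfies
\[n^{-(1+o(1))n}\leq h_n\leq n^{-(1/2-o(1))n}.\]
Moreover, for every $\rho>0$ there is a fixed integer vector ${\bf a}$ such that $h(\Flow_n({\bf a},0,\ldots,0))\leq\rho^n$ for all large $n$.
\end{restatable*}

Related negative results are known for half-integral polytopes: Cardinal--Pournin \cite{CP} found examples with exponentially small expansion, and Guo--Jerrum \cite{GuoJerrum} proved that their vertices are hard to count approximately. In our setting the underlying graph is complete or complete bipartite, and only the right-hand side can be chosen.

The proof of Theorem~\ref{thm::main}(i) follows the plan of \cite{MS,CDMS}. We join each pair of vertices by a random path, and bound the congestion with the complementary encoding of Jerrum--Sinclair \cite{JS}. The new ingredient is Lemma~\ref{lem::path}, which replaces the balanced almost uniform permutations of \cite{MS} by a shadow vertex path whose objective has independent logistic entries. Random shadow paths have been used to bound diameters \cite{BR}, and logistic or Gumbel perturbations of an objective have been used for sampling \cite{PY}. For the negative results, we build polytopes in which almost every vertex encodes a nearly optimal solution of a packing problem. Amplification of this kind goes back to Jerrum--Valiant--Vazirani \cite{JVV}.

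Section~\ref{sect::background} collects the background we need. In Section~\ref{sect::transportation} we prove Theorem~\ref{thm::main}, and in Section~\ref{sect::complete} we treat the complete graph. Section~\ref{sect::hardness} contains the results on counting and sampling, and Section~\ref{sect::final} lists what remains open.

\section{Background}
\label{sect::background}

\subsection{Flow polytopes and their faces}
\label{sub::faces}

Let $G$ be a directed acyclic graph with a prescribed \emph{netflow} at each node. Its \emph{flow polytope} consists of the non-negative functions on the edges for which outflow minus inflow equals the netflow at every node. For ${\bf a}\in\ZZ^n$, we write $\Flow_n({\bf a})$ for the flow polytope of the graph on $[n+1]$ with edges $i\to j$ for all $i<j$ and with netflow $({\bf a},-\sum_i a_i)$.

The \emph{support} of a flow is the subgraph of edges on which it is positive. The following standard fact holds for netflows of any sign, since the flows with a given support form an open subset of a translate of its cycle space.

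\begin{Thm}[see \cite{Hille,KW}]
\label{thm::faces}
The non-empty faces of a flow polytope are in inclusion-preserving bijection with the supports of flows. The dimension of a face is the first Betti number of its support.
\end{Thm}

A transportation polytope is \emph{non-degenerate} if no proper non-empty set of rows has the same total margin as a set of columns. In this case every support is connected, so the supports of vertices are spanning trees. The edges of the polytope at a vertex are obtained by adding one of the $(m-1)(n-1)$ remaining edges to its tree. In particular the polytope is simple.

\begin{Def}
Let $Z$ be a point of an $m\times n$ transportation polytope. A column of $Z$ is \emph{whole} if it has exactly one non-zero entry, and \emph{split} otherwise. The \emph{word} $\omega(Z)\in([m]\cup\{*\})^n$ records the row used by each whole column, and has $*$ at each split column.
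\end{Def}

\begin{Lem}
\label{lem::words}
Let $2\leq m\leq n$. A vertex of an $m\times n$ transportation polytope has at most $m-1$ split columns. At most $n^{O(m)}$ vertices have their word within Hamming distance $3m$ of a given word, and every vertex has degree at most $n^{O(m)}$.
\end{Lem}

\begin{proof}
The support of a vertex is a forest, so it has at most $n+m-1$ edges. Hence there are at most $m-1$ split columns, and they contain at most $2(m-1)$ non-zero entries. A given word therefore belongs to at most $(mn+1)^{2m}$ vertices, and at most $(n(m+1))^{3m}$ words lie within distance $3m$ of a given one. The support of an edge of the polytope has at most $n+m$ edges, so the words of its endpoints differ in at most $m$ places.
\end{proof}

\subsection{Expansion and mixing}
\label{sub::mixing}

Let $P$ be a polytope of positive dimension with vertex set $V$, and let $f_k(P)$ be its number of $k$-dimensional faces. For $S\subseteq V$, let $e(S)$ be the number of edges of $P$ with exactly one endpoint in $S$. The \emph{edge expansion} of $P$ is
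\[h(P):=\min_{\emptyset\neq S\subsetneq V}\frac{e(S)}{\min(|S|,|V\setminus S|)}.\]
The \emph{lazy random walk} stays in place with probability $1/2$ and otherwise moves to a uniformly random neighbor. Its \emph{mixing time} $\tau(P)$ is the least number of steps after which it is within total variation distance $1/4$ of stationarity from every starting vertex.

Let $d_{\min}$ and $d_{\max}$ be the smallest and largest degrees. The conductance of the walk lies between $h(P)/(2d_{\max})$ and $h(P)/(2d_{\min})$, so the standard conductance bounds \cite{JS,LP} give
\begin{equation}
\label{eq::cheeger}
\frac{d_{\min}}{2h(P)}\leq\tau(P)\leq\left\lceil 8\left(\frac{d_{\max}}{h(P)}\right)^2\log(8f_1(P))\right\rceil .
\end{equation}

We also need expander graphs. A random $4$-regular graph has both of the following properties with high probability.

\begin{Thm}[\cite{Bollobas,Wormald}]
\label{thm::expanders}
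There is an $\eta>0$ such that for every large $m$ there is a $2$-connected $4$-regular graph on $[m]$ in which each set $A$ of at most $m/2$ nodes has at least $\eta|A|$ neighbors outside $A$.
\end{Thm}

\subsection{Packings}

\begin{Def}
An \emph{instance} $({\bf t},{\bf w})$ consists of $m\geq2$ \emph{bins} with capacities $t_1,\ldots,t_m$ and $p$ \emph{items} with weights $w_1,\ldots,w_p$. These are positive integers with $\sum t_i=\sum w_j$. A pair $(I,J)$, where $I$ is a set of bins and $J$ is a set of items, is \emph{balanced} if $t(I)=w(J)$. A \emph{packing} is a partition of the bins and items into balanced pairs, called \emph{blocks}. It is \emph{perfect} if it has $m$ blocks.
\end{Def}

Every block contains a bin, so $m$ is the largest possible number of blocks.

\begin{remark}
\textbf{Notation and conventions:} We write $t(I)=\sum_{i\in I}t_i$, and likewise for other vectors. For an instance we put $s:=m+p$. Implied constants are absolute unless $m$ is said to be fixed. We say \emph{vertex} for polytopes and \emph{node} for other graphs.
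\end{remark}

\section{Expansion of transportation polytopes}
\label{sect::transportation}

The first two subsections prove the general bound in Theorem~\ref{thm::main}. The last two construct the examples.

\subsection{Random paths in sections of the cube}

For $z\in[0,1]^n$, put $R(z):=\{j: z_j=1\}$ and $D(z):=\{j:0<z_j<1\}$.

\begin{Lem}
\label{lem::path}
Let $v_1,\ldots,v_n\in\RR^r$ have sum zero, and let
\[Q:=\Big\{z\in[0,1]^n:\sum_j z_jv_j=0\Big\}.\]
There is a random path from $(0,\ldots,0)$ to $(1,\ldots,1)$ in the graph of $Q$ such that, for every $R\subseteq[n]$,
\[\Pr\big[\text{some vertex $z$ of the path has }R(z)=R\big]\leq(5n)^{4r+2}\binom{n}{|R|}^{-1}.\]
\end{Lem}

\begin{proof}
Let $U_1,\ldots,U_n$ be independent with the logistic distribution $\Pr[U_j\leq\theta]=e^\theta/(1+e^\theta)$. For $y\in\RR$, let $Q_y$ be the face of $Q$ on which $\sum_j(y-U_j)z_j$ is maximal. Then $Q_y$ is the point $(0,\ldots,0)$ for $y$ very negative, and the point $(1,\ldots,1)$ for $y$ very positive.

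If a face has a non-zero direction $d$ with $\sum d_j=0$, then it can equal some $Q_y$ only if $\sum U_jd_j=0$, which has probability zero. The optimal value is a piecewise linear function of $y$. It follows that, almost surely, $Q_y$ is a single vertex on each open interval of linearity, and at each breakpoint it is an edge joining the two neighboring such vertices. This defines a path. We condition on the event $\mathcal G$ that $|U_j|\leq\log(4n)$ for all $j$, which has probability at least $1-2n/(4n+1)>1/2$.

Fix a vertex $z$ of $Q$ with $R(z)=R$. The vectors $v_j$ with $j\in D(z)$ are linearly independent. Hence $|D(z)|\leq r$ and $z$ is determined by $R$ and $D(z)$, so there are at most $(n+1)^r$ such vertices.

Let $\Theta\subseteq\RR^n$ be the space of vectors of the form $\theta_j=y+\langle\lambda,v_j\rangle$ with $y\in\RR$ and $\lambda\in\RR^r$. If $z$ lies on the path, then linear programming duality gives a $\theta\in\Theta$ such that
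\begin{equation}
\label{eq::duality}
U_j\leq\theta_j\ \text{ whenever }z_j>0,\qquad U_j\geq\theta_j\ \text{ whenever }z_j<1.
\end{equation}
Every coordinate is bounded on at least one side by \eqref{eq::duality}. So the solutions in $\Theta$ form a polyhedron containing no line, and we may take $\theta$ to be one of its vertices. The coordinates with $\theta_j=U_j$ then span the dual of $\Theta$. They include the coordinates in $D(z)$, which are independent on $\Theta$. Thus there is a set $B\supseteq D(z)$ indexing a basis of the dual of $\Theta$, with $\theta_j=U_j$ for all $j\in B$. There are at most $n^{r+1}$ possible sets $B$.

Now fix $B$, and fix values $(U_j)_{j\in B}$ with $|U_j|\leq\log(4n)$. They determine $\theta$. Put
\[g_j:=\frac{e^{z_j\theta_j}}{1+e^{\theta_j}}.\]
For $j\notin B$ we have $z_j\in\{0,1\}$, and the condition on $U_j$ in \eqref{eq::duality} has probability exactly $g_j$. For $j\in B$ we have $g_j\geq1/(4n+1)$. So, given the fixed values, \eqref{eq::duality} has probability at most $(4n+1)^{r+1}\prod_{j=1}^n g_j$.

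Write $\theta_j=y+\langle\lambda,v_j\rangle$. Since $z\in Q$, we have $\sum z_j\theta_j=y\sum z_j$. Since $\sum v_j=0$, the mean of the $\theta_j$ is $y$. The convexity of $\log(1+e^\theta)$ therefore gives
\[\prod_{j=1}^n g_j\leq\frac{e^{y\sum z_j}}{(1+e^y)^n}\leq\frac{e^{yk}}{(1+e^y)^n}\leq\binom nk^{-1}\leq n^r\binom{n}{|R|}^{-1},\]
where $k=|R|$ if $y\leq0$ and $k=|R|+|D(z)|$ if $y>0$. Summing over $z$ and $B$, and dividing by $\Pr[\mathcal G]$, bounds the probability in the lemma by
\[2(n+1)^r\,n^{r+1}(4n+1)^{r+1}n^r\binom{n}{|R|}^{-1}\leq(5n)^{4r+2}\binom{n}{|R|}^{-1}.\qedhere\]
\end{proof}

\subsection{A bound for all margins}

\begin{Prop}
\label{prop::general_bound}
Let $2\leq m\leq n$, and let $P$ be a face of positive dimension of an $m\times n$ transportation polytope. Then $h(P)\geq n^{-O(m)}$.
\end{Prop}

\begin{proof}
Let $S\subseteq V$ with $0<|S|\leq|V|/2$, and let $\partial S$ be the set of vertices in $S$ having a neighbor outside $S$. For vertices $X,Y$ and a set $R\subseteq[n]$, let $u$ and $u'$ be the words obtained from $\omega(X)$ and $\omega(Y)$, respectively, by exchanging their letters in the positions of $R$. Call $R$ \emph{critical} for $(X,Y)$ if $u$ is within distance $3m$ of the word of a vertex in $\partial S$, and $u'$ is within distance $3m$ of the word of a vertex in $V$.

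Given $R$, the pair $(u,u')$ determines $(\omega(X),\omega(Y))$. So by Lemma~\ref{lem::words} and its proof,
\begin{equation}
\label{eq::encoding}
\#\{(X,Y): R\text{ is critical for }(X,Y)\}\leq n^{O(m)}\,|\partial S|\,|V|.
\end{equation}

Now fix $X\in S$ and $Y\notin S$, with columns $X_j$ and $Y_j$. The vectors $v_j:=Y_j-X_j$ lie in a space of dimension $m-1$ and have sum zero. Let $Q$ be as in Lemma~\ref{lem::path}. For $z\in Q$, the matrices with columns
\[Z(z)_j:=X_j+z_jv_j,\qquad Z'(z)_j:=Y_j-z_jv_j\]
both belong to $P$. We claim that every path from $(0,\ldots,0)$ to $(1,\ldots,1)$ in the graph of $Q$ has a vertex $z$ for which $R(z)$ is critical.

To each edge of the path, with midpoint $\bar z$, associate the smallest face of $P$ containing $Z(\bar z)$. This face contains the images of both endpoints of the edge. So consecutive faces share a vertex, the first contains $X$, and the last contains $Y$. Hence one of these faces has vertices both in $S$ and outside $S$. Its graph is connected, so it contains a vertex $W\in\partial S$. Let $\bar z$ be the corresponding midpoint, let $z$ be an endpoint of that edge, and let $W'$ be a vertex of the smallest face containing $Z'(\bar z)$.

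Since $\bar z$ lies on an edge of $Q$, we have $|D(\bar z)|\leq m$. Discard the columns in $D(\bar z)$ and the split columns of $X$ and $Y$, at most $3m$ in all. Each remaining column is whole in $Z(\bar z)$ and in $Z'(\bar z)$, and it is unchanged in $W$ and $W'$, respectively. On these columns $\omega(W)$ and $\omega(W')$ agree with the words $u$ and $u'$ for $R(z)$. This proves the claim.

By the claim and Lemma~\ref{lem::path},
\[1\leq n^{O(m)}\sum_{R\text{ critical for }(X,Y)}\binom{n}{|R|}^{-1}.\]
Sum this over $X\in S$ and $Y\notin S$. Using \eqref{eq::encoding} and $\sum_R\binom{n}{|R|}^{-1}=n+1$, we obtain
\[|S|\,|V\setminus S|\leq n^{O(m)}\,|\partial S|\,|V|.\]
Hence $e(S)\geq|\partial S|\geq n^{-O(m)}|S|$.
\end{proof}

\subsection{Counting vertices by their packings}

We now attach a transportation polytope to an instance, in such a way that each additional block in a packing is worth a factor of about $\sqrt n$ in the number of vertices.

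\begin{Def}
Let $({\bf t},{\bf w})$ be an instance and let $N\geq4m^2$. Choose integers $K_1,\ldots,K_m$ that differ by at most $1$ and have sum $N-1$. Put $\ell_i:=K_i+1/m$, so that $\sum\ell_i=N$. The transportation polytope $T_N({\bf t},{\bf w})$ has
\begin{itemize}
\item a row with margin $Nt_i+\ell_i$ for each bin $i$,
\item a \emph{heavy} column with margin $Nw_j$ for each item $j$, and
\item $N$ \emph{light} columns with margin $1$.
\end{itemize}
The \emph{heavy graph} of a point is the restriction of its support to the rows and heavy columns.
\end{Def}

A proper non-empty set of rows has non-integer total margin, so $T_N({\bf t},{\bf w})$ is non-degenerate. Scaling by $m$ makes all the margins integers.

\begin{Lem}
\label{lem::count}
For every point of $T_N({\bf t},{\bf w})$, the components of the heavy graph form a packing. Moreover:
\begin{enumerate}
\item[(a)] at most $s^{O(s)}N^{(b-1)/2}m^N$ vertices have a packing with exactly $b$ blocks;
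\item[(b)] each perfect packing is the packing of at least $m^{-O(m)}N^{(m-1)/2}m^N$ vertices.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(I,J)$ be a component. Every column meets a row, so $I\neq\emptyset$, and if $I=[m]$ then this is the only component. Otherwise $0<\ell(I)<N$. The light entries in the rows of $I$ have sum
\[N\big(t(I)-w(J)\big)+\ell(I),\]
and this lies in $[0,N]$. So the integer $t(I)-w(J)$ is zero. Thus every component is balanced, and the light entries in its rows have sum $\ell(I)$.

(a) The support of such a vertex is a spanning tree whose heavy graph has $s-b$ edges. Hence $N+b-1$ of its edges meet light columns. So at most $b-1$ light columns are split, and they meet at most $2(b-1)$ edges. We can choose the heavy graph, the split light columns and their edges in at most $s^{O(s)}N^{b-1}$ ways.

It remains to assign each of the other $N'\leq N$ light columns to a row. The number assigned to a block with bin set $I$ lies in $[\ell(I)-m,\ell(I)]$. So there are at most $(m+1)^b$ possible vectors $(n_1,\ldots,n_b)$ of these numbers, and all their entries are at least $N/(2m)$. Let $\pi_i$ be the fraction of the rows that lie in block $i$. By Stirling's formula, a uniformly random assignment produces a given such vector with probability
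\[\frac{N'!}{\prod n_i!}\prod_i\pi_i^{n_i}\leq\frac{e\sqrt{N'}}{\prod\sqrt{n_i}}\prod_i\Big(\frac{N'\pi_i}{n_i}\Big)^{n_i}\leq e\sqrt N\Big(\frac{2m}{N}\Big)^{b/2}.\]
In the last step, the product over $i$ is at most $1$ by the inequality of arithmetic and geometric means. There are at most $m^N$ assignments in all, and (a) follows.

(b) Put each heavy column wholly in the row of its block. Choose a sequence of $m-1$ distinct light columns, and give the $i$th of them the entries $i/m$ in row $i$ and $1-i/m$ in row $i+1$. Distribute the other light columns as whole columns, with $K_i$ of them in row $i$ for $i\in\{1,m\}$ and $K_i-1$ of them for $1<i<m$. The margins are met and the support is a tree. This gives
\[N\cdot\frac{(N-1)!}{K_1!\cdots K_m!}\prod_{1<i<m}K_i\]
distinct vertices.

If $N-1$ columns are assigned to rows uniformly at random, the variances of the $m$ row counts have sum at most $N$. So with probability at least $1/2$, all the counts are within $\sqrt{2N}$ of their mean. There are at most $(4\sqrt N)^{m-1}$ such count vectors. The multinomial coefficient above is the largest one, so it is at least $\frac12m^{N-1}(4\sqrt N)^{1-m}$. Since $K_i\geq N/(2m)$, part (b) follows.
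\end{proof}

\subsection{Instances with two distant perfect packings}

Let $\Gamma$ be a connected graph on $[m]$. Take its nodes as bins, and take as items the two arcs $(i,j)$ and $(j,i)$ for each edge. Write $\Out(I)$ and $\In(I)$ for the sets of arcs with tail in $I$ and with head in $I$. A \emph{circulation} is a weighting $w$ of the arcs with $w(\Out(i))=w(\In(i))$ for all $i$.

A positive integer circulation defines an instance, with $t_i:=w(\Out(i))$. This instance has an \emph{outgoing} perfect packing with blocks $(\{i\},\Out(i))$, and an \emph{incoming} one with blocks $(\{i\},\In(i))$.

\begin{Lem}
\label{lem::weights}
The positive integer circulation $w$ can be chosen as follows.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $4$-regular and $2$-connected, then all weights are at most $m^{O(1)}$, and $(\{i\},J)$ is balanced only for $J=\Out(i)$ and $J=\In(i)$.
\item[(b)] If $\Gamma$ is complete and $\emptyset\neq I\subsetneq[m]$, then $(I,J)$ is balanced only for $J=\Out(I)$ and $J=\In(I)$.
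\end{enumerate}
\end{Lem}

\begin{proof}
Call $(I,J)$ \emph{forced} if the linear form $w(J)-w(\Out(I))$ vanishes on all real circulations. In that case the form is a combination of the equations defining circulations. So there is a function $\varphi:[m]\to\RR$ with
\begin{equation}
\label{eq::tension}
{\bf 1}_J(i,j)={\bf 1}_I(i)+\varphi(j)-\varphi(i)\qquad\text{for every arc }(i,j).
\end{equation}
Suppose that an edge $\{i,j\}$ has both ends in $I$ or both ends outside $I$. Applying \eqref{eq::tension} to its two arcs gives $\varphi(i)=\varphi(j)$.

For the sets $I$ in (a) and (b), both $I$ and its complement induce connected subgraphs. We may therefore assume that $\varphi$ is $0$ outside $I$ and constant on $I$. An arc entering $I$ shows that the constant is $0$ or $1$, and these values give $J=\Out(I)$ and $J=\In(I)$. Part (b) follows by choosing $w$ outside the finitely many hyperplanes given by the pairs that are not forced.

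For (a), consider the pairs $(\{i\},J)$ with $|J|=4$ that are not forced. There are at most $M:=m(4m)^4$ of them. The product of their linear forms is a non-zero polynomial of degree at most $M$ on the space of circulations. This space has a basis of at most $4m$ vectors with entries in $\{0,\pm1\}$. So the polynomial is non-zero at some combination $w^0$ of these vectors with coefficients in $\{0,\ldots,M\}$.

The entries of $w^0$ are at most $L:=4mM$ in absolute value. Add $10L$ to each of them to obtain a circulation $w$ with entries in $[9L,11L]$. Then $t_i\in[36L,44L]$, so a set of weight $t_i$ has exactly four elements. On such sets the linear forms take the same values at $w$ as at $w^0$. Hence every balanced pair $(\{i\},J)$ is forced.
\end{proof}

\begin{Ex}
\label{ex::triangle}
For $\Gamma=K_3$ we may take capacities $(27,23,29)$ and weights $(10,11,12,13,16,17)$. Each bin can be filled in exactly two ways:
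\[27=11+16=10+17,\qquad 23=10+13=11+12,\qquad 29=12+17=13+16.\]
The first choices form the outgoing packing and the second choices form the incoming one. A first choice and a second choice for two different bins always share an item.
\end{Ex}

We can now prove the main theorem.

\MainResult

\begin{proof}
Part (i) follows from Proposition~\ref{prop::general_bound} and \eqref{eq::cheeger}, since $d_{\max}\leq n^{O(m)}$ by Lemma~\ref{lem::words} and $f_1(P)\leq2^{mn}$.

For (ii), take $\Gamma$ from Theorem~\ref{thm::expanders} and the instance from Lemma~\ref{lem::weights}(a). Put $N:=n-4m$ and $P:=T_N({\bf t},{\bf w})$. After scaling by $m$, the margins are integers of size $n^{O(1)}$.

For a vertex $X$, let $A^+(X)$ be the set of $i$ for which $(\{i\},\Out(i))$ is a block of its packing. Define $A^-(X)$ in the same way using $\In(i)$. These sets are disjoint. No edge of $\Gamma$ joins $i\in A^+(X)$ to $j\in A^-(X)$, since the item $(i,j)$ would then lie in two blocks. By Lemma~\ref{lem::weights}(a), every other block has at least two bins. So the number of blocks is at most
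\begin{equation}
\label{eq::blocks}
m-\tfrac12\,\#\{\text{neighbors of $A^+(X)$ outside $A^+(X)$}\}.
\end{equation}

Let $S$ be the set of vertices $X$ with $|A^+(X)|>m/2$. It contains all vertices with the outgoing perfect packing and none with the incoming one. By Lemma~\ref{lem::count}(b), both $S$ and its complement have at least $m^{-O(m)}N^{(m-1)/2}m^N$ elements.

Suppose that $X\in S$ and $Y\notin S$ are adjacent. The support of $Y$ has just one edge that is not in the support of $X$. This edge touches at most two blocks of $X$, and every untouched block with a single bin is also a block of $Y$. Hence $m/2-2<|A^+(Y)|\leq m/2$. For $m\geq12$, it follows from \eqref{eq::blocks} that $Y$ has at most $(1-\eta/6)m$ blocks.

Every vertex has degree less than $mn$, and $s=5m$. So Lemma~\ref{lem::count}(a) gives
\[h(P)\leq n\cdot m^{O(m)}N^{-\eta m/12}.\]
If $C$ is large enough, $m\geq C$ and $n\geq m^C$, this is at most $n^{-\eta m/24}$. Finally, $\tau(P)\geq1/h(P)$ by \eqref{eq::cheeger}.
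\end{proof}

When $\Gamma$ is complete there are more items, but the barrier between the two perfect packings is higher. Take the instance of Lemma~\ref{lem::weights}(b). Two different blocks cannot be $(I,\Out(I))$ and $(I',\In(I'))$, since an arc from $I$ to $I'$ would lie in both. So a packing with at least two blocks is either \emph{outgoing}, with all blocks of the first kind, or \emph{incoming}, with all blocks of the second kind. It cannot be both.

\begin{Lem}
\label{lem::barrier}
For the instance of Lemma~\ref{lem::weights}(b), suppose that a packing is refined both by an outgoing packing and by a packing that is not outgoing. Then it has a single block.
\end{Lem}

\begin{proof}
Merging blocks preserves the property of being outgoing or incoming, as long as at least two blocks remain. If the packing had two or more blocks, then so would the second refinement, which would therefore be incoming. The packing would then be both outgoing and incoming.
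\end{proof}

\begin{Prop}
\label{prop::fixed_m}
For each fixed $m\geq2$ and all large $n$, there is a simple $m\times n$ transportation polytope $P$ with $\tau(P)=\Omega(n^{m/2})$.
\end{Prop}

\begin{proof}
Let $P=T_N({\bf t},{\bf w})$ for the instance of Lemma~\ref{lem::weights}(b), with $N=n-m(m-1)$. Let $S$ be the set of vertices whose packing is outgoing. Consider an edge of $P$ from $X\in S$ to $Y\notin S$. By Lemma~\ref{lem::barrier}, the heavy graph of its midpoint is connected. So $X$ has exactly two blocks, and the edge added to its tree is one of the $O(1)$ edges meeting a heavy column.

Lemma~\ref{lem::count} now gives $e(S)=O(N^{1/2}m^N)$ and $h(P)=O(n^{1-m/2})$. Every degree is $(m-1)(n-1)$, so the result follows from \eqref{eq::cheeger}.
\end{proof}

\section{Expansion of $\Flow_n({\bf a})$}
\label{sect::complete}

On the complete graph, nodes with netflow zero take the place of the light columns. Given an instance and $N\geq1$, put $n:=s+N$ and
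\[F_N({\bf t},{\bf w}):=\Flow_n(mt_1+1,\ldots,mt_m+1,\,-mw_1,\ldots,-mw_p,\,\underbrace{0,\ldots,0}_{N}).\]
We call the nodes with netflow zero \emph{relays}. The last node is the \emph{sink}, and it absorbs $m$ units. The \emph{heavy graph} of a face is the restriction of its support to the first $s$ nodes, which we identify with the bins and items.

\begin{Lem}
\label{lem::count_complete}
For every non-empty face of $F_N({\bf t},{\bf w})$, the components of the heavy graph form a packing. Moreover:
\begin{enumerate}
\item[(a)] for $k\in\{0,1\}$, the number of $k$-dimensional faces whose packing has exactly $b$ blocks is at most
\[s^{O(s)}\,2^{O(m^2)}\,(N+1)^{m+1}\,(b+k+1)^N;\]
\item[(b)] each perfect packing is the packing of at least $(m+1)^N$ vertices.
\end{enumerate}
\end{Lem}

\begin{proof}
A component $(I,J)$ sends $m(t(I)-w(J))+|I|$ units to the relays and the sink, and this amount lies in $[0,m]$. This rules out $I=\emptyset$, and it forces $t(I)=w(J)$ when $0<|I|<m$. If $|I|=m$, there is only one component. So the components form a packing, and each block sends out a positive amount.

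(a) The heavy graph has at most $s$ edges, so it can be chosen in $s^{O(s)}$ ways. Contract each block of the support to a node, and delete the loops and the unused relays. Every node except the sink now has an outgoing edge. So the resulting graph is connected, and its first Betti number is at most $k$. Counting its edges by tails and by heads gives
\[\sum_{v\text{ not the sink}}(\operatorname{outdeg}v-1)\leq k,\qquad\sum_{v\text{ not a block}}(\operatorname{indeg}v-1)\leq b+k-1.\]
Call a relay \emph{branching} if its in-degree or out-degree exceeds $1$. There are at most $b+2k-1\leq m+1$ branching relays. Also, the number of edges leaving the union of the blocks and an initial segment of the relays is the sum of $\operatorname{outdeg}v-\operatorname{indeg}v$ over that set. This is at most $b+k$.

To specify the support, first list the tails of the edges leaving the blocks, in at most $(s+1)^{m+1}$ ways. Next choose the branching relays, in at most $(N+1)^{m+1}$ ways. Then scan the relays in order, keeping a list of the at most $b+k$ edges that have started but not yet ended. A relay that is not branching is either unused, or ends one listed edge and starts another. This gives at most $b+k+1$ options. At a branching relay we choose which listed edges end and how many start, in at most $2^{m+1}(m+1)$ ways. The edges left at the end go to the sink. This proves (a).

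(b) Let each bin supply the items of its block directly. Assign each relay to one of the $m$ bins or leave it unused. Each bin sends its remaining unit to the sink through its relays, in increasing order. This gives $(m+1)^N$ flows whose supports are distinct forests.
\end{proof}

\CompleteResult

\begin{proof}
There are at most $(n+2)^n$ forests on $n+1$ nodes, and the graph of a polytope is connected. Hence $h_n\geq(n+2)^{-n}$.

For the upper bounds, take the instance of Lemma~\ref{lem::weights}(b), so that $s=m^2$. Let $P=F_N({\bf t},{\bf w})$ with $N=n-m^2$, and let $S$ be the set of vertices whose packing is outgoing. By Lemma~\ref{lem::barrier}, the packing of each edge of $P$ leaving $S$ has a single block. Apply Lemma~\ref{lem::count_complete}(a) with $b=k=1$, and apply part (b) to the two perfect packings. We obtain
\begin{equation}
\label{eq::complete_bound}
h(P)\leq m^{O(m^2)}\,n^{m+1}\Big(\frac{3}{m+1}\Big)^{n-m^2}.
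\end{equation}
Taking $m=\lfloor\sqrt n/\log n\rfloor$ gives $h_n\leq n^{-(1/2-o(1))n}$. Fixing $m$ with $3/(m+1)<\rho$ gives the last statement.
\end{proof}

\begin{Ex}
The instance of Example~\ref{ex::triangle} gives the netflow
\[{\bf a}=(82,70,88,-30,-33,-36,-39,-48,-51,0,\ldots,0).\]
By \eqref{eq::complete_bound}, $h(\Flow_n({\bf a}))=O(n^4(3/4)^n)$. In contrast, $CRY_n=\Flow_n(1,0,\ldots,0)$ has edge expansion at least $1$ \cite{Kaibel}.
\end{Ex}

\section{Counting and sampling vertices}
\label{sect::hardness}

Lemmas~\ref{lem::count} and~\ref{lem::count_complete} show that the number of vertices detects packings with many blocks. The next lemma says that this is a hard task. Its proof is a routine reduction, which we give in Appendix~\ref{sect::appendix}.

\begin{Lem}
\label{lem::gap}
There is a $\delta>0$ with the following property. For instances with $p=3m$ items and all numbers at most $m^{O(1)}$, it is NP-hard to distinguish those having a perfect packing from those in which every packing has at most $(1-\delta)m$ blocks.
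\end{Lem}

\HardnessResult

\begin{proof}
Take an instance as in Lemma~\ref{lem::gap}, where we may assume that $m$ is large. Call a vertex \emph{poor} if its packing has at most $(1-\delta)m$ blocks.

For (i), use $P=T_N({\bf t},{\bf w})$ with $N=m^c$, where $c$ is a large constant integer. If there is a perfect packing, then $f_0(P)$ is at least the bound $\Lambda$ of Lemma~\ref{lem::count}(b). In either case, Lemma~\ref{lem::count}(a) shows that the number of poor vertices is at most
\[m^{O(m)}N^{-\delta m/2}\Lambda\leq e^{-m}\Lambda.\]
In the second case of Lemma~\ref{lem::gap}, every vertex is poor. So the values of $f_0(P)$ in the two cases are separated by a factor $e^m$, where $m\geq n^{1/(c+1)}$. Since $P$ is simple and has at most $mn$ facets, $f_k(P)$ and $f_0(P)$ differ by a factor of at most $(mn)^k$. This proves (i).

For (ii), use $P=F_N({\bf t},{\bf w})$ with $N=m^3$, and put $\Lambda=(m+1)^N$. By Lemma~\ref{lem::count_complete}, $f_0(P)\geq\Lambda$ if there is a perfect packing. The number of poor vertices is always at most
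\[2^{O(m^2)}\big((1-\delta)m+1\big)^N\leq e^{-\delta n/2}\Lambda.\]
This proves (ii). In both constructions, the integer margins and netflows are bounded by a polynomial in $m$.

Finally, suppose that a sampling algorithm as in the statement exists. If there is a perfect packing, the poor vertices form a fraction $o(1)$ of all vertices. So the algorithm returns a vertex that is not poor with probability at least $1/2-o(1)$. In the other case no such vertex exists. Counting the blocks of the output, and repeating, therefore solves the problem of Lemma~\ref{lem::gap} with one-sided error. This gives $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Final Remarks}
\label{sect::final}

\subsection{The Exponent}
For fixed $m$, the worst-case mixing time lies between $\Omega(n^{m/2})$ and $n^{Cm}$. We have not tried to optimize $C$, and we do not know whether the true order is $n^{m/2+O(1)}$.

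\subsection{Nearly Square Matrices}
Theorem~\ref{thm::main}(ii) requires $n\geq m^C$, because the gain from the light columns must outweigh the $m^{O(m)}$ choices of heavy graph. We have not determined the worst case when $m$ is comparable to $n$.

\subsection{Other Netflows}
The examples in Theorem~\ref{thm::complete} have both negative and zero entries. It would be interesting to find the smallest expansion of a simple $\Flow_n({\bf a})$. We also ask whether $h(\Flow_n({\bf a}))\geq1$ for all the non-negative netflows studied in \cite{Dugan}, as is the case for $CRY_n$ and the Tesler polytopes.

\appendix
\section{Proof of Lemma~\ref{lem::gap}}
\label{sect::appendix}

An input to \emph{three-dimensional matching} is a set of $m$ triples in $[q]\times[q]\times[q]$, where the three factors are regarded as disjoint classes of elements. A \emph{matching} is a set of pairwise disjoint triples. We use the following theorem of Petrank \cite{Petrank}. There is a $\gamma>0$ such that, for inputs in which each element lies in at most three triples, it is NP-hard to distinguish those having a matching of size $q$ from those in which every matching has size at most $(1-\gamma)q$. The reduction below adapts the one from three-dimensional matching to $4$-partition in \cite{GareyJohnson}.

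\begin{proof}[Proof of Lemma~\ref{lem::gap}]
We may assume that every element lies in some triple, so that $q\leq m\leq3q$. We first define the capacities and weights as vectors in $\ZZ^3\times\ZZ^3\times\ZZ$. Each triple $(x_1,x_2,x_3)$ gives a bin with capacity $(1,1,1;\,x_1,x_2,x_3;\,0)$.

An element $x$ of class $l$ that lies in $d$ triples gives $d$ items, each with weight of the form $({\bf e}_l;\,x{\bf e}_l;\,\sigma)$. One of these items is \emph{real}, and has $\sigma=1,1,-2$ for $l=1,2,3$ respectively. The other $d-1$ are \emph{dummies} and have $\sigma=0$. There are $3m$ items, and their total weight equals the total capacity.

Now read each vector as an integer in base $10m^2$, with $\sigma$ as the last digit. These integers are positive and at most $m^{O(1)}$. The difference between a capacity and the total weight of a set of items has all coordinates smaller than $10m^2$ in absolute value. So it vanishes as an integer only if it vanishes as a vector. Hence a block with a single bin contains exactly one item for each element of its triple, and these three items are either all real or all dummies.

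A matching of size $q$ gives a perfect packing: put real items in the bins of the matching and dummies in the others. Conversely, suppose that some packing has more than $(1-\delta)m$ blocks. Then more than $(1-2\delta)m$ of its blocks have a single bin. These blocks miss fewer than $2\delta m$ of the $m$ items of class $1$. So more than $q-2\delta m\geq(1-6\delta)q$ of them consist of real items. Their triples are pairwise disjoint, because each element has only one real item. Taking $\delta=\gamma/6$ completes the proof.
\end{proof}

\end{document}
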